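\documentclass{article}
\usepackage{amssymb, amsmath}

\newcommand \la {\lambda}
\newcommand \YY {{\cal Y}}
\newcommand \mm {{\mathfrak m}}
\newcommand \eps {\varepsilon}

\newtheorem {lemma} {Lemma}
\newtheorem {theorem} {Theorem}
\newtheorem {proposition} {Proposition}

\title{An explicit series for Bufetov's cocycles over pseudo-Anosov translation flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}
\subsection{Cocycles and weakly Lipschitz functions.}

Fix a closed connected Riemann surface $M$ of genus $\rho\geq 2$ and a holomorphic one-form $\omega$ whose area measure $\mm$ has total mass one. Write $h_t^+$ and $h_t^-$ for the vertical and the horizontal flow. An {\it arc} is a segment of a vertical or horizontal trajectory; it may meet the zeros of $\omega$ only at its endpoints. The length of an arc $\gamma$ is denoted $|\gamma|$. A flat rectangle with vertical and horizontal sides is {\it admissible} if no zero of $\omega$ lies in its closure.

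Following A.~Bufetov \cite{B}, let $\YY^+$ be the space of complex-valued functions $\Phi$ on vertical arcs with three properties:
\begin{enumerate}
\item $\Phi$ is additive under subdivision of arcs;
\item for some $\theta>0$, all sufficiently short arcs satisfy $|\Phi(\gamma)|\leq |\gamma|^{\theta}$;
\item $\Phi$ takes equal values on the two vertical sides of an admissible rectangle.
\end{enumerate}
Writing $\Phi(x,t)$ for the value on the arc from $x$ to $h_t^+x$ turns $\Phi$ into a H{\"o}lder cocycle over $h_t^+$. The simplest example is $\Phi_1(\gamma)=|\gamma|$. We give $\YY^+$ the norm $\sup_{|\gamma|\leq 1}|\Phi(\gamma)|$.

For a bounded Borel function $f$ and the vertical arc $\gamma$ from $x$ to $h_T^+x$, put
$$
I_f(\gamma)=\int_0^T f\circ h_t^+(x)\,dt .
$$
Let $C_f$ be the supremum of $|I_f(\gamma)-I_f(\gamma')|$ over all pairs of opposite vertical sides of admissible rectangles. The functions with $C_f<\infty$ form the space $Lip_w^+$ of {\it weakly Lipschitz} functions, with the norm $\|f\|=\sup|f|+C_f$. We set $f\circ h_t^+=0$ at the points where $h_t^+$ is undefined.

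\subsection{The approximation theorem and the limit theorem.}

Let $g:M\to M$ be a pseudo-Anosov map which, for some $\la=\exp(\theta_1)>1$, satisfies
$$
g\circ h_t^+=h^+_{\la t}\circ g, \qquad g\circ h_t^-=h^-_{t/\la}\circ g.
$$
It acts on $\YY^+$ by $(g^*\Phi)(\gamma)=\Phi(g\gamma)$. Let
$$
P(z)=\sum_j p_jz^j\in{\mathbb Z}[z]
$$
be the minimal polynomial of $g^*$ on $H^1(M,{\mathbb C})$. Let $J$ be the largest multiplicity of a root of $P$ on the unit circle, with $J=0$ if there is no such root. Since $\la$ and $\la^{-1}$ are roots of $P$, we have $J\leq 2\rho-2$.

The purpose of this note is to give a short proof of the main theorem of \cite{B}.

\begin{theorem}
\label{main}
There are a constant $K$ and a continuous linear map $\Xi^+:Lip_w^+\to\YY^+$ such that
\begin{equation}
\label{mainest}
\Big|\int_0^T f\circ h_t^+(x)\,dt-\Xi^+(f)(x,T)\Big|\leq K\|f\|\,(1+\log(1+T))^{J+1}
\end{equation}
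whenever $f\in Lip_w^+$, $T>0$, and the trajectory of $x$ is defined up to time $T$. Moreover,
$$
\Xi^+(f\circ h_t^+)=\Xi^+(f), \qquad \Xi^+(\la\, f\circ g)=g^*\Xi^+(f).
$$
\end{theorem}

{\bf Remark.} Theorem 1 of \cite{B} has the exponent $2\rho+1$, while here $J+1\leq 2\rho-1$. The last identity is printed in \cite{B} without the factor $\la$; the function $f=1$ shows that the factor is needed.

The map $\Xi^+$ is given by a formula. Let $r\in(1,\la]$ be the least modulus of a root of $P$ outside the closed unit disc, and take the Laurent expansion
$$
\frac 1{P(z)}=\sum_{k\in{\mathbb Z}}q_kz^k, \qquad 1<|z|<r.
$$
Then $\Xi^+(f)=\Phi_f$, where
\begin{equation}
\label{formula}
\Psi_f(\gamma)=\sum_j p_j\,I_f(g^j\gamma), \qquad
\Phi_f(\gamma)=I_f(\gamma)-\sum_{k\in{\mathbb Z}}q_k\,\Psi_f(g^k\gamma).
\end{equation}
Because $P(g)$ annihilates homology, $\Psi_f$ grows at most logarithmically. Every assertion of Theorem \ref{main} is read off from this fact and (\ref{formula}).

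The proof needs no prior information about $\YY^+$. The description of that space, Proposition 1 of \cite{B}, comes out as a consequence. Let $E^+\subset H^1(M,{\mathbb C})$ be the sum of the generalized eigenspaces of $g^*$ for the eigenvalues of modulus greater than one.

\begin{proposition}
\label{iso}
The spaces $\YY^+$ and $E^+$ are $g^*$-equivariantly isomorphic. The map $\Xi^+$ is onto, and it is the only map satisfying (\ref{mainest}).
\end{proposition}

In particular, (\ref{formula}) defines the same map as the duality construction of \cite{B}. The limit theorem, Theorem 2 of \cite{B}, also follows. For $\tau\in[0,1]$ put
$$
{\mathfrak S}_n[f,x](\tau)=\int_0^{\tau\la^n}f\circ h_t^+(x)\,dt .
$$

\begin{theorem}
\label{limit}
Suppose that $g^*$ has a simple real eigenvalue $\mu\in(1,\la)$ and that its eigenvalues other than $\la,\mu$ have modulus less than $\mu$. Then there are a continuous linear functional $\alpha$ on $Lip_w^+$, real on real functions, and a compactly supported probability measure $\eta$ on $C[0,1]$ with the following property. If $f\in Lip_w^+$ is real, $\int f\,d\mm=0$ and $\alpha(f)\neq0$, then the law of ${\mathfrak S}_n[f,x]/(\alpha(f)\mu^n)$ under $\mm$ converges weakly to $\eta$. The measure $\eta$ is non-degenerate: its marginal at any time $\tau\in(0,1]$ is not a point mass.
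\end{theorem}

Section \ref{secproof} contains the entire proof of Theorem \ref{main}, and Section \ref{seccons} derives the two consequences. In Section \ref{secmarkov} the same formula yields the symbolic versions, Theorems 5 and 6 of \cite{B}. The results on generic flows, announced in \cite{B} and treated in \cite{B2}, are not considered here.

\subsection{Earlier approaches.}

Bufetov \cite{B} codes the flow by a Markov compactum, builds finitely-additive measures from the incidence matrix, extends them to arbitrary arcs, and selects $\Xi^+(f)$ by shadowing an approximate orbit of that matrix. Results of W.~Veech on zippered rectangles then carry the conclusion back to the surface. F.~Faure, S.~Gou{\"e}zel and E.~Lanneau \cite{FGL} obtain finer asymptotics for smooth functions by means of anisotropic Banach spaces.

The closest argument is that of G.~Forni \cite{F}, which also avoids coding. It represents expanding classes by closed currents, follows each component of a closed current under iteration, and decomposes a trajectory into closest returns. It treats $C^1$ observables, with the exponent $\max(J,1)+1$, and unlike the present proof it also covers nonlinear maps. Here the application of $P(g)$ removes all homology at the outset. As a result, no cocycles or currents have to be built in advance, the cohomology is not split, and no return map is used.

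Several ingredients are borrowed. Closing up trajectories and following their homology classes is the method of A.~Zorich \cite{Z} and Forni, and the induction in Lemma \ref{loglemma} parallels the estimate of the exact part of a current in \cite{F}. If $P$ is replaced by $z-\mu$, then (\ref{formula}) becomes the telescoping series for $\lim\mu^{-n}I_f(g^n\gamma)$. This is Tate's device for canonical heights, which S.~Kawaguchi and J.~Silverman \cite{KS} extended to Jordan blocks. The same device underlies the Franks--Shub construction, from which P.~Boyland \cite{Bo} derives a form of Proposition \ref{iso}. The cohomology class of a cocycle is defined as in \cite{B2}, following A.~Katok.

\section{Proof of the approximation theorem.}
\label{secproof}

The letter $K$ stands for constants that depend only on $(M,\omega,g)$.

\subsection{Chains and boxes.}

A {\it chain} is an integer combination of vertical and horizontal arcs, taken up to subdivision. It has {\it size at most $N$} if it is a sum of at most $N$ terms $\pm\gamma$ with $|\gamma|\leq N$. Additive functions of vertical arcs are extended linearly to chains, with the value zero on horizontal arcs.

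A {\it box} is a rectangle with vertical and horizontal sides that meets the zeros of $\omega$ at most at its corners. Removing thin strips along its top and bottom makes it admissible. Letting the strips shrink, we see that every box $\Pi$ satisfies
\begin{equation}
\label{box}
|I_f(\partial\Pi)|\leq C_f \quad (f\in Lip_w^+), \qquad \Phi(\partial\Pi)=0 \quad (\Phi\in\YY^+).
\end{equation}

Each point of $M$ has a neighbourhood made of small squares with a corner at that point. Passing to a finite subcover and cutting up the overlaps, we obtain a tiling of $M$ by finitely many embedded boxes. Fix this tiling.

\begin{lemma}
\label{fill}
A null-homologous cycle $c$ of size at most $N$ can be written as $\sum n_i\partial\Pi_i$, where the $\Pi_i$ are boxes and $\sum|n_i|$ is bounded in terms of $N$.
\end{lemma}

Proof. Divide each arc of $c$ into pieces lying in single tiles, so that all pieces but the first and the last cross their tiles from side to side. The number $L$ of pieces is bounded in terms of $N$. Cut each tile along the vertical and horizontal segments through the endpoints of its pieces. We get boxes $\Pi_1,\dots,\Pi_s$, with $s$ bounded in terms of $L$. With all corners taken as vertices, they form a cell decomposition of $M$ in which $c$ is a cellular cycle with coefficients at most $L$ in absolute value.

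Since $c$ is null-homologous, $c=\sum n_i\partial\Pi_i$. Since $\sum\partial\Pi_i=0$, we may take $n_1=0$. If $\Pi_i$ and $\Pi_j$ share an edge, then $n_i-n_j$ is, up to sign, the coefficient of that edge in $c$. As $M$ is connected, $|n_i|\leq sL$ for all $i$. The Lemma is proved.

\subsection{A logarithmic bound.}

\begin{lemma}
\label{loglemma}
For every $f\in Lip_w^+$ and every vertical arc $\gamma$ we have
$$
|\Psi_f(\gamma)|\leq K\|f\|\log(1+|\gamma|).
$$
\end{lemma}

Proof. Using the tiling, choose $N\geq1$ so that any two points of $M$ are joined by a path of size at most $N$. Let $D_n$ be the supremum of $|\Psi_f(g^n\sigma)|$ over all paths $\sigma$ of size at most $N$. Clearly $D_0\leq K\sup|f|$.

Given such a path $\sigma$, choose a path $\sigma'$ of size at most $N$ with the same endpoints as $g\sigma$. Then $g\sigma-\sigma'$ is a cycle. Since $P(g_*)=0$ on $H_1(M,{\mathbb Z})$, the cycle
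$$
c=\sum_j p_j\,g^j(g\sigma-\sigma')
$$
is null-homologous, and its size is at most $K$. Write $c=\sum n_i\partial\Pi_i$ by Lemma \ref{fill}. Each $g^n\Pi_i$ is again a box, so (\ref{box}) gives
$$
|\Psi_f(g^{n+1}\sigma)-\Psi_f(g^n\sigma')|=|I_f(g^nc)|\leq C_f\sum|n_i|\leq KC_f .
$$
Hence $D_{n+1}\leq D_n+KC_f$, and $D_n\leq K\|f\|(1+n)$ for $n\geq0$.

If $|\gamma|\geq1$, take $n=\lceil\log_\la|\gamma|\rceil$; then $|g^{-n}\gamma|\leq1$ and $|\Psi_f(\gamma)|\leq D_n$. If $|\gamma|<1$, use $|\Psi_f(\gamma)|\leq K|\gamma|\sup|f|$. The Lemma is proved.

\subsection{Approximation and H{\"o}lder continuity.}
\label{secseries}

Fix $\theta\in(0,1)$ with $\la^\theta<r$, and let $0<\eps\leq\theta$. The function $1/P$ is a linear combination of the fractions $(z-\zeta)^{-l}$, where $\zeta$ is a root of $P$ and $l$ is at most its multiplicity. On the circle $|z|=\la^\eps$, the absolute values of the terms of the Laurent series of such a fraction add up to $\big|\la^\eps-|\zeta|\big|^{-l}$. This is bounded uniformly in $\eps$ if $|\zeta|\neq1$, and is at most $(\eps\log\la)^{-l}$ if $|\zeta|=1$. Thus
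\begin{equation}
\label{laurent}
\sum_{k\in{\mathbb Z}}|q_k|\la^{\eps k}\leq K\eps^{-J}.
\end{equation}
Lemma \ref{loglemma} and the inequality $\log(1+s)\leq s^\eps/\eps$ now show that the series in (\ref{formula}) converges absolutely, and that
\begin{equation}
\label{master}
|I_f(\gamma)-\Phi_f(\gamma)|\leq K\|f\|\sum_{k\in{\mathbb Z}}|q_k|\frac{(\la^k|\gamma|)^\eps}{\eps}
\leq K\|f\|\,\eps^{-J-1}|\gamma|^\eps ,
\end{equation}
with $K$ independent of $\eps$.

For $|\gamma|=T$, the choice $\eps=\theta/(1+\log(1+T))$ makes $T^\eps\leq e$ and gives (\ref{mainest}).

The choice $\eps=\theta$ gives $|\Phi_f(\gamma)|\leq K\|f\|\,|\gamma|^\theta$ for $|\gamma|\leq1$. This is property 2, with the exponent $\theta/2$, and it also shows that the linear map $f\mapsto\Phi_f$ is continuous. Property 1 holds term by term in (\ref{formula}).

\subsection{Invariance.}
\label{secinv}

For any chain $c$ we claim:
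\begin{equation}
\label{cancel}
\mbox{if } \ \sup_{k\geq0}|I_f(g^kc)|<\infty, \ \mbox{ then } \ \Phi_f(c)=0 .
\end{equation}
Indeed, $a_k=I_f(g^kc)$ is $O(\la^k)$ because $f$ is bounded. Together with the hypothesis, this gives $a_k=O(\la^{\theta k})$ on all of ${\mathbb Z}$. By (\ref{laurent}) we may rearrange the double series, and the identity $P\cdot(1/P)=1$ yields
$$
\sum_kq_k\Psi_f(g^kc)=\sum_k\sum_jq_kp_j\,a_{k+j}=\sum_n\Big(\sum_jp_jq_{n-j}\Big)a_n=a_0=I_f(c),
$$
as claimed.

If $\gamma,\gamma'$ are the vertical sides of an admissible rectangle, then $|I_f(g^k\gamma)-I_f(g^k\gamma')|\leq C_f$ for all $k$. By (\ref{cancel}), $\Phi_f(\gamma)=\Phi_f(\gamma')$. This is property 3, so $\Phi_f\in\YY^+$.

The function $u=f\circ h_t^+-f$ satisfies $|I_u(\gamma)|\leq2|t|\sup|f|$ for every vertical arc. Hence $u\in Lip_w^+$ and, by (\ref{cancel}), $\Phi_u=0$. That is, $\Phi_{f\circ h_t^+}=\Phi_f$.

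Finally, $I_{\la f\circ g}(\gamma)=I_f(g\gamma)$, so (\ref{formula}) gives $\Phi_{\la f\circ g}=g^*\Phi_f$. Theorem \ref{main} is proved.

\section{Consequences.}
\label{seccons}

This section uses two classical facts about pseudo-Anosov maps. The horizontal foliation has a dense leaf \cite{FLP}. The eigenvalue $\la$ of $g^*$ on $H^1(M,{\mathbb C})$ is simple, and all other eigenvalues have smaller modulus (Thurston; see \cite{FGL}, Section 1).

\subsection{The cohomology class of a cocycle.}

Proof of Proposition \ref{iso}. By Lemma \ref{fill} and (\ref{box}), any $\Phi\in\YY^+$ vanishes on null-homologous cycles. Every homology class is represented by a chain running along the sides of tiles, so $\Phi$ defines a class $[\Phi]\in H^1(M,{\mathbb C})$, and $[g^*\Phi]=g^*[\Phi]$. For each cycle $c$, property 2 gives $\Phi(g^{-n}c)\to0$ as $n\to\infty$. Thus $(g^*)^{-n}[\Phi]\to0$, which means that $[\Phi]\in E^+$.

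If $[\Phi]=0$, then the value of $\Phi$ on a path from a base point to $x$ depends only on $x$. This function of $x$ is continuous by property 2 and constant along horizontal leaves. It is therefore constant, and $\Phi=0$.

Now let $v\in E^+$. Represent $v$ by a smooth closed one-form $\xi$ that vanishes near the zeros of $\omega$, and let $f$ be the value of $\xi$ on the unit vertical vector field. The function $f$ is Lipschitz, so it belongs to $Lip_w^+$, because admissible rectangles have bounded area. (A power of $g$ brings the ratio of the sides into $[1,\la^2]$, and the shorter side is at most twice the diameter of $M$.) For a fixed cycle $c$ the horizontal part of $g^nc$ shrinks as $n\to\infty$, so (\ref{mainest}) gives
$$
\Phi_f(g^nc)=I_f(g^nc)+O(n^{J+1})=\int_{g^nc}\xi+O(n^{J+1}).
$$
Hence $(g^*)^n([\Phi_f]-v)=O(n^{J+1})$. Nonzero vectors of $E^+$ grow exponentially, so $[\Phi_f]=v$. Thus $\Phi\mapsto[\Phi]$ is an isomorphism onto $E^+$, and $\Xi^+$ is onto.

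If two cocycles satisfy (\ref{mainest}) for the same $f$, then the class of their difference also grows polynomially under $g^*$, so the difference is zero. The Proposition is proved.

{\bf Remark.} The duality formula of \cite{B} can also be checked directly. Let $\Phi^-$ be a function of horizontal arcs with the analogues of properties 1--3, and let $\gamma_i,\beta_i$ be a vertical and a horizontal side of the $i$-th tile. The pairing $\langle\Phi_f,\Phi^-\rangle$ is the total mass of the finitely-additive measure $\Phi_f\times\Phi^-$, so it equals $\sum_i\Phi_f(g^n\gamma_i)\Phi^-(g^n\beta_i)$ for every $n$. The factors $\Phi^-(g^n\beta_i)$ decay exponentially, and (\ref{mainest}) gives
$$
\langle\Phi_f,\Phi^-\rangle=\lim_{n\to\infty}\sum_iI_f(g^n\gamma_i)\,\Phi^-(g^n\beta_i).
$$
On the right are the Riemann sums for the integral of $f$ against $\Phi_1\times\Phi^-$.

\subsection{Convergence in distribution.}
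\label{seclimit}

Proof of Theorem \ref{limit}. By Proposition \ref{iso} there is a $g^*$-invariant splitting
$$
\YY^+={\mathbb C}\Phi_1\oplus{\mathbb C}\Phi_2\oplus\YY',
$$
where $g^*\Phi_2=\mu\Phi_2$ and $(g^*)^n=o(\mu^n)$ on $\YY'$. Let $a(f)$ and $\alpha(f)$ be the coefficients of $\Phi_1$ and $\Phi_2$ in $\Phi_f$. Complex conjugation commutes with $g^*$ and $\Xi^+$, so we may take $\Phi_2$ real, and then $\alpha$ is real on real functions.

Every cocycle satisfies $\Phi(x,\tau\la^n)=((g^*)^n\Phi)(g^{-n}x,\tau)$. Thus (\ref{mainest}) gives
$$
{\mathfrak S}_n[f,x](\tau)=a(f)\la^n\tau+\alpha(f)\mu^n\Phi_2(g^{-n}x,\tau)+o(\mu^n),
$$
uniformly over $\tau\in[0,1]$ and over all $x$ with infinite trajectories. Setting $\tau=1$, integrating in $x$, dividing by $\la^n$ and letting $n\to\infty$, we find $a(f)=\int f\,d\mm=0$. Since $g$ preserves $\mm$, the convergence follows, with $\eta$ the law of $\tau\mapsto\Phi_2(x,\tau)$. These functions vanish at $0$ and are uniformly H{\"o}lder, so $\eta$ has compact support.

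Suppose that $\Phi_2(x,\tau)$ equals a constant $b$ almost everywhere, for some $\tau>0$. By additivity, $\Phi_2(x,T)=bT/\tau+O(1)$ for almost every $x$, uniformly in $x$ and $T$. Therefore, for almost every $x$ and all $t>0$, $n\geq 0$,
$$
\Phi_2(x,t)=\mu^{-n}\Phi_2(g^nx,\la^nt)=(\la/\mu)^n\,bt/\tau+O(\mu^{-n}).
$$
Letting $n\to\infty$ gives first $b=0$ and then $\Phi_2(x,t)=0$. By properties 2 and 3, $\Phi_2$ vanishes on all arcs, a contradiction. Theorem \ref{limit} is proved.

\section{Markov compacta.}
\label{secmarkov}

We recall the setting of \cite{B}, Section 2. Take an oriented graph with $m$ vertices whose incidence matrix $Q$ is positive, and order the edges leaving each vertex. Let $Q\ell=\la\ell$, where $\ell$ is a positive vector and $\la>1$. The compactum $X$ consists of the sequences of edges $(x_n)_{n\in{\mathbb Z}}$ in which $x_{n+1}$ ends where $x_n$ begins. Sequences that agree for all large $n$ form a leaf, ordered by the last coordinate at which they differ. Arcs are the intervals of this order.

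The arc $\{x':x'_k=x_k \mbox{ for } k\geq n\}$ is called a {\it Markov arc of level $n$ and type $i$}, where $i$ is the terminal vertex of $x_n$. Its length is $\la^{n-1}\ell_i$, and it is the union of $Q_{il}$ Markov arcs of level $n-1$ and type $l$, for $l=1,\dots,m$. The flow $h_t^+$ moves along leaves at unit speed. The inverse $g$ of the shift raises levels by one and preserves types. Both preserve the Parry measure, which now plays the role of $\mm$.

Here $C_f$ is the supremum of $|I_f(\gamma)-I_f(\gamma')|$ over Markov arcs of the same type and the same level $n\geq0$. (The condition printed in \cite{B} compares their subarcs one level down; summing over these subarcs shows that it implies ours.) The space $E^+$ is the expanding subspace of $Q$. For $v\in E^+$, the measure $\Phi_v$ has the value $(Q^{n-1}v)_i$ on Markov arcs of level $n$ and type $i$, and is defined on other arcs by exhaustion. These measures form $\YY^+$, and $g^*\Phi_v=\Phi_{Qv}$.

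\begin{theorem}
Theorems \ref{main} and \ref{limit} hold on $X$, with $Q$ in place of the action on cohomology. The exponent in (\ref{mainest}) satisfies $J+1\leq m$.
\end{theorem}

Proof. Let $P$ be the minimal polynomial of $Q$. It has the root $\la$, so $J\leq m-1$.

We first prove Lemma \ref{loglemma} in this setting. Fix $n\geq0$ and let $u_l$ be the integral of $f$ over some Markov arc of level $n$ and type $l$. If $\gamma$ has level $n$ and type $i$, then $I_f(g^j\gamma)=(Q^ju)_i+O(C_f)$ for $0\leq j\leq\deg P$. As $P(Q)=0$, we get $|\Psi_f(\gamma)|\leq KC_f$.

Now let $\gamma$ be any arc with $|\gamma|\geq1$, and consider the maximal Markov arcs of nonnegative level inside it. Their levels are at most $K\log(1+|\gamma|)$. Those of level $n$ lie in the Markov arcs of level $n+1$ through the two endpoints of $\gamma$, so there are at most $K$ of each level. What remains of $\gamma$ is at most two arcs of bounded length. This gives the bound of Lemma \ref{loglemma}; arcs with $|\gamma|<1$ are handled as before.

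The estimates of Section \ref{secseries}, the claim (\ref{cancel}) and the two identities for $\Xi^+$ now hold without change. It remains to see that $\Phi_f\in\YY^+$. By (\ref{cancel}), $\Phi_f$ takes a single value $w(n)_i$ on the Markov arcs of level $n$ and type $i$. By additivity, $w(n)=Q^kw(n-k)$ for $k\geq0$. The H{\"o}lder bound makes $w(n-k)$ exponentially small in $k$, while $Q^k$ grows at most polynomially on the invariant complement of $E^+$. Hence $w(n)\in E^+$ for all $n$. Thus $\Phi_f=\Phi_{w(1)}$ on Markov arcs and, by H{\"o}lder continuity, on all arcs. This proves Theorem \ref{main} on $X$.

Given $v\in E^+$, let $f=v_i/\ell_i$ on the Markov arcs of level $1$ and type $i$. Then $I_f=\Phi_v$ on Markov arcs of positive level, so $f\in Lip_w^+$ and, by (\ref{mainest}), $Q^n(w(1)-v)$ grows at most polynomially. Hence $\Phi_v=\Phi_f$, and every element of $\YY^+$ is H{\"o}lder. The argument of Section \ref{seclimit} now applies. In its last step, $\Phi_2=0$ because an infinite trajectory contains Markov arcs of every level and type. The Theorem is proved.

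\end{document}
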